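\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3ex\@plus -1ex \@minus -.2ex}{-0.01mm}{\normalfont\large\bfseries}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Proof}{\noindent{\it Proof --- }\ }
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\HH}{\widehat{H}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pbw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}

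\title{\bf An elementary approach to Zelevinsky's involution\\ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the results of Leclerc, Thibon and Vasserot on
Zelevinsky's involution for affine Hecke algebras of type $A$ at roots of
unity. Their algorithm is obtained by comparing the simple modules with
products of $2\times2$ determinants, without canonical bases. The crystal
graph of the Hall algebra of the cyclic quiver and the geometric description
of the involution are obtained by linear algebra.
\end{abstract}

\section{Introduction}

Zelevinsky \cite{Ze} labelled the irreducible representations of $p$-adic
$GL(m)$ by multisegments and defined a duality on their Grothendieck group.
Its counterpart for the affine Hecke algebra $\HH_m(t)$ is the twist by an
automorphism $\tau$. For $t$ of infinite order, Moeglin and Waldspurger
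\cite{MW} determined the effect of this twist on the labels, both by an
algorithm and in terms of commuting nilpotent operators.

The case where $t$ has finite order $n\ge2$ was settled by Leclerc, Thibon and
Vasserot \cite{LTV}. They (i) computed the crystal graph of the Hall algebra of
the cyclic quiver (their Theorem~4.1), (ii) showed that $\tau$ is obtained from
the symmetry $i\leftrightarrow-i$ of the component of $\emptyset$ in this graph
(their Proposition~5.1), and (iii) described $\tau$ by commuting operators
(their Proposition~5.2). Each step rests on a substantial theorem. These are,
respectively, Reineke's description of the crystal in finite type \cite{Re},
Ariki's identification of the simple modules with the dual canonical basis
\cite{Ar}, and the geometric construction of $B(\infty)$ by Kashiwara and Saito
\cite{KS}.

In this paper we prove (i), (ii) and (iii), for $2\le n\le\infty$, without these
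three theorems. The main idea concerns (ii). The rule of \cite{LTV} matches some
segments ending at $i-1$ with segments ending at $i$. In the class of a standard
module, which is a product of segments, we replace each matched pair by a
$2\times2$ determinant. The $i$-restriction is a derivation that kills these
determinants, so it only sees the unmatched segments. Triangularity then
transfers this information to the simple modules. For (i), we observe that an
orthogonality argument recovers Kashiwara's operator from the orders at $v=0$ of
the matrix entries of $f_i$. For (iii), we check that a generic commuting
operator performs the same matching.

Besides the basic properties of induction and Kato's irreducibility theorem, we
quote only the triangular labelling of the simple modules, without which (ii)
cannot be stated. This labelling is usually obtained by geometric methods. The
Appendix shows that they can be avoided there too.

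The branching rule behind (ii) has several earlier proofs. For generic
parameters it is due to Vazirani \cite{Va}, Jantzen \cite{Ja} and M\'\i nguez
\cite{Mi}. At roots of unity, Ariki, Jacon and Lecouvey \cite{AJL} proved it
geometrically and through cyclotomic Hecke algebras. Droschl \cite{Dr} proved it
for modular representations of $p$-adic groups by means of intertwining
operators, and recovered the algorithm of \cite{LTV}. Our comparison of two
bases is in the spirit of the perfect bases of Berenstein and Kazhdan \cite{BK}.
Products of determinants along a matching are classical for $\mathfrak{sl}_2$
(see \cite{FK}), and other triangular bases made of minors are studied in
\cite{GR}. Reineke \cite{Re} and Enomoto and Kashiwara \cite{EK} already read
crystals from the orders of structure constants, and the use of positivity at
$v=0$ comes from Kashiwara \cite{Ka}. The geometric part combines a vector
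bundle of Lusztig \cite{Lu} with a computation of the kind made by Savage
\cite{Sa}. What we believe to be new are the arguments of 3.3 and 4.3.

Section~2 sets up the matching. Statements (ii), (i) and (iii) are
Theorems~\ref{TH-ALG}, \ref{TH-CRY} and \ref{TH-GEO}, proved in Sections~3, 4
and 5 respectively. The first two proofs are independent of each other.

\section{Multisegments and graded nilpotent orbits}

\subsection{}
Let $I=\Zb/n\Zb$ with $n\ge2$, or $I=\Zb$ if $n=\infty$. The segment of length
$\ell\ge1$ ending at $i\in I$ is $(\ell;i]=[i-\ell+1,\ldots,i]$. A multisegment
is a finite sum $\m=\sum m_{(\ell;i]}\,(\ell;i]$ with coefficients in $\Nb$.
Empty segments $(0;i]$ count as zero. The degree $(d_j)_{j\in I}$ of $\m$ records
how often each $j$ appears in its segments. We put
\[
|\m|=\sum_j d_j,\qquad h(\m)=\sum_{\ell,i}\binom{\ell}{2}m_{(\ell;i]}.
\]
We call $\m$ \emph{aperiodic} if for each $\ell\ge1$ some $m_{(\ell;i]}$ vanishes.
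This is automatic when $I=\Zb$. To \emph{shorten} $(\ell;i]$ is to replace it by
$(\ell-1;i-1]$, and to \emph{lengthen} is the inverse operation.

\subsection{}
Fix $i\in I$. For a multisegment $\m$ and $\ell\ge1$, put
\[
a_\ell=m_{(\ell;i-1]},\quad b_\ell=m_{(\ell;i]},\quad
A_\ell=\sum_{k\ge\ell}a_k,\quad B_\ell=\sum_{k\ge\ell}b_k,\quad
S_\ell=A_\ell-B_\ell,
\]
and set $a_0=\infty$. If $a_{\ell-1}\neq0$, let
$\m^+_\ell=\m-(\ell-1;i-1]+(\ell;i]$.

Write $+$ for each segment ending at $i-1$, including infinitely many empty
ones, and $-$ for each segment ending at $i$. Arrange these letters in the word
\[
\cdots\ (+)^{a_3}(-)^{b_3}\ (+)^{a_2}(-)^{b_2}\ (+)^{a_1}(-)^{b_1}\ (+)^{\infty}.
\]
Reading from left to right, match each $-$ with the nearest $+$ on its left that
is not yet matched, if there is one. In a matched pair, the segment $+$ is at
least as long as the segment $-$. The letters left unmatched are called
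\emph{free}, and they read $-\cdots-++\cdots$. We define
\begin{itemize}
\item $\eps_i(\m)$ as the number of free $-$;
\item $D_i\m$ by shortening all the free $-$;
\item $F_i\m$ by lengthening the first free $+$.
\end{itemize}

\begin{lemma}\label{LEM-MATCH}
{\rm(i)} The number of free $-$ of length $\ge\ell$ is $\max_{k\ge\ell}(-S_k)$.
In particular $\eps_i(\m)=-\min_kS_k$. If $k_0\ge1$ is the least index attaining
this minimum, then $F_i\m=\m^+_{k_0}$.

\noindent{\rm(ii)} $D_i$ and $F_i$ do not change the matched pairs. The map
$\m\mapsto(\eps_i(\m),D_i\m)$ is a bijection onto
$\Nb\times\{\n\mid\eps_i(\n)=0\}$, with inverse $(k,\n)\mapsto F_i^k\n$.

\noindent{\rm(iii)} $F_i\m$ is aperiodic if and only if $\m$ is.
\end{lemma}

\Proof
(i) View the word as a path with steps $\pm1$ starting at height $0$. Its height
after the block $(-)^{b_k}$ is $S_k$. The free $-$ are the steps reaching a new
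minimum, and the first free $+$ is the step leaving the last lowest point.

(ii) A $+$ immediately before a free $+$ is free, and so is a $-$ immediately
after a free $-$. Hence the first free $+$ begins its block and the last free $-$
ends its block. Lengthening the former, or shortening the latter, therefore
changes one sign of the word in place. No matched pair encloses a free letter, so
the matching is unchanged. The two operations are thus mutually inverse, and (ii)
follows.

(iii) Creating $(k_0;i]$ can destroy aperiodicity only if $b_{k_0}=0<a_{k_0}$.
Then a $+$ would stand immediately before the first free $+$, which is
impossible. Likewise, shortening the last free $-$, of length $\ell$, can destroy
aperiodicity only if $\ell\ge2$ and $a_{\ell-1}=0<b_{\ell-1}$. Then a $-$ would
stand immediately after it, which is also impossible.
\cqfd

By (i), the arrows $\m\stackrel{i}{\longrightarrow}F_i\m$ are those of
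\cite{LTV}, Theorem~4.1.

\subsection{}
Let $V$ be a finite-dimensional $I$-graded vector space, $E_V$ its space of
endomorphisms of degree $-1$, and $G_V=\prod_jGL(V_j)$. A nilpotent $x\in E_V$
has a homogeneous Jordan basis. To a chain $w,xw,\ldots,x^{\ell-1}w$ with
\emph{head} $w\in V_j$ we attach the segment $(\ell;j]$, and the sum of these
segments is the \emph{type} of $x$. The operators of type $\m$ form one
$G_V$-orbit $O_\m$. A morphism $(V,x)\to(V',x')$ is specified by sending each such
head $w$ to an arbitrary vector of $V'_j\cap\Ker x'^{\ell}$.

The ranks $r_{j,p}(\m)=\dim x^pV_j$ satisfy
\begin{equation}\label{EQ-RANK}
r_{i-1,\ell-1}-r_{i,\ell}=A_\ell,\qquad \sum_{j\in I,\ p\ge1}r_{j,p}=h(\m).
\end{equation}
In particular they determine $\m$. By semicontinuity,
$O_\m\subset\overline{O_\n}$ implies $\m=\n$ or $h(\m)<h(\n)$.

For $x\in O_\m$, let $Q=V_i/xV_{i+1}$, and let $Q_\ell\subset Q$ be the image of
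$V_i\cap\Ker x^\ell$. The heads of the chains $(k;i]$ with $k\le\ell$ give a basis
of $Q_\ell$, so $\codim Q_{\ell-1}=B_\ell$. For a subspace $W\subset Q$, define the
$x$-stable subspace $V^W\subset V$ by replacing $V_i$ with the preimage of $W$.

\begin{lemma}\label{LEM-SUB}
The type of $x$ on $V^W$ is obtained from $\m$ by shortening some segments ending
at $i$, of which exactly $\codim(W+Q_{\ell-1})$ have length $\ge\ell$.
\end{lemma}

\Proof
This is clear if $W$ is spanned by classes of heads. In general, choose a basis
of $Q$ compatible with both $W$ and the flag $(Q_\ell)$, and lift its vectors in
$Q_\ell\setminus Q_{\ell-1}$ to $V_i\cap\Ker x^\ell$. Send the heads of the chains
$(\ell;i]$ to these lifts, and fix the other heads. This defines an endomorphism of
$(V,x)$ that is surjective modulo $xV$, hence an automorphism. It reduces us to the
first case.
\cqfd

\section{Affine Hecke algebras and Zelevinsky's involution}

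\subsection{}
Let $t\in\Cb^*$ have order $n$. The algebra $\HH_m=\HH_m(t)$ is generated by
$T_1,\ldots,T_{m-1}$, satisfying the braid relations, and by commuting invertible
elements $y_1,\ldots,y_m$, with
\[
(T_j-t)(T_j+1)=0,\qquad T_jy_jT_j=ty_{j+1},\qquad T_jy_k=y_kT_j\quad(k\ne j,j+1).
\]
Zelevinsky's involution is $\tau=\sharp\circ\flat=\flat\circ\sharp$, where
\[
T_j^\sharp=-tT_j^{-1},\quad y_j^\sharp=y_j^{-1},\qquad
T_j^\flat=T_{m-j},\quad y_j^\flat=y_{m+1-j}^{-1}.
\]
We consider finite-dimensional modules on which the eigenvalues of the $y_j$ are
powers of $t$. The sum over $m\ge0$ of their complexified Grothendieck groups is a
commutative graded ring $R$ under induction. Let $z_{(\ell;i]}\in R$ be the class of
the character $T_j\mapsto t$, $y_j\mapsto t^{i-\ell+j}$ of $\HH_\ell$, and put
$z_{(0;i]}=1$. The standard module attached to $\m$ has class
$z^\m=\prod z_{(\ell;i]}^{\,m_{(\ell;i]}}$.

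The simple modules $L_\m$ are labelled by the aperiodic multisegments in such a way
that, for every multisegment $\m$,
\begin{equation}\label{EQ-TRI}
z^\m\ \in\ [L_\m]+\sum_{\deg\n=\deg\m,\ \ h(\n)>h(\m)}\Nb\,[L_\n],
\end{equation}
with the convention $[L_\n]=0$ when $\n$ is not aperiodic (\cite{CG}, Chapter~8, and
\cite{Ar}; see also the Appendix). By 2.3, $L_\m$ occurs in $z^\m$ and in no $z^\n$
with $\n\neq\m$ and $O_\m\subset\overline{O_\n}$. So this is the labelling of
\cite{LTV}, 2.2. We define $\m^\sharp$ by $L_\m^\sharp\cong L_{\m^\sharp}$, and
similarly $\m^\flat$ and $\m^\tau$.

\subsection{}
The generalized $t^i$-eigenspace of $y_m$ in an $\HH_m$-module is an
$\HH_{m-1}$-module. This defines the $i$-restriction $e_i:R\to R$. By the Mackey
formula $e_i$ is a derivation, and clearly
\begin{equation}\label{EQ-DER}
e_i\,z_{(\ell;j]}=\delta_{ij}\,z_{(\ell-1;i-1]}\qquad(\ell\ge1).
\end{equation}
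For $0\ne u\in R$, let $\eps_i(u)$ be the largest $k$ such that $e_i^ku\ne0$, and put
$D_iu=e_i^ku/k!$ for this $k$. Call a basis $\mathcal B$ of $R$ \emph{$i$-adapted} if
$D_i\mathcal B\subset\mathcal B$ and the map $b\mapsto(\eps_i(b),D_ib)$ is injective
on $\mathcal B$.

\begin{lemma}\label{LEM-OCC}
Suppose that $b$ occurs in the expansion of $u$ in an $i$-adapted basis. Then
$\eps_i(b)\le\eps_i(u)$. If equality holds, $D_ib$ occurs in the expansion of $D_iu$.
\end{lemma}

\Proof
Write $u=\sum c_b\,b$, and let $k$ be the largest $\eps_i(b)$ with $c_b\neq0$. Then
$e_i^{k+1}u=0$ and $e_i^ku/k!=\sum_{\eps_i(b)=k}c_b\,D_ib$, where the $D_ib$ are
distinct basis vectors.
\cqfd

The next lemma is due to Grojnowski and Vazirani \cite{GV}, and we recall the
argument. It uses Kato's theorem \cite{Kat,GV}: the standard module $K$ of class
$z_{(1;i]}^k$, which has dimension $k!$, is simple, and it is the only simple
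$\HH_k$-module on which all the $y_j-t^i$ are nilpotent.

\begin{lemma}\label{LEM-GV}
The classes of the simple modules form an $i$-adapted basis.
\end{lemma}

\Proof
Let $L$ be a simple $\HH_m$-module and $k=\eps_i([L])$. The common generalized
$t^i$-eigenspace of $y_{m-k+1},\ldots,y_m$ in $L$ is an
$\HH_{m-k}\otimes\HH_k$-module, whose class over $\HH_{m-k}$ is $e_i^k[L]$. It has a
simple submodule $N\otimes K$, and $e_i[N]=0$ by maximality of $k$. By Frobenius
reciprocity, $L$ is a quotient of the induced module $M$ of class
$[N]\,z_{(1;i]}^k$. Hence, coefficientwise in the basis of simple modules,
\[
k!\,[N]\ \le\ e_i^k[L]\ \le\ e_i^k[M]\ =\ k!\,[N].
\]
Thus $D_i[L]=[N]$. Moreover $L$ is the only composition factor of $M$ not killed by
$e_i^k$, so it is determined by $(k,N)$.
\cqfd

\subsection{}
We now construct a second $i$-adapted basis and compare it with the first.

\begin{proposition}\label{PRO-BR}
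For aperiodic $\m$, one has $\eps_i([L_\m])=\eps_i(\m)$ and $D_i[L_\m]=[L_{D_i\m}]$.
\end{proposition}

\Proof
Each matched pair of $\m$ contributes to $z^\m$ a factor $z_{(\ell;i-1]}z_{(k;i]}$
with $\ell\ge k\ge1$. Define $P_\m\in R$ by replacing each of these factors with the
determinant
\begin{equation}\label{EQ-DET}
z_{(\ell;i-1]}\,z_{(k;i]}-z_{(\ell+1;i]}\,z_{(k-1;i-1]}.
\end{equation}
Passing from the first monomial to the second increases $h$ by $\ell-k+1>0$. By
(\ref{EQ-TRI}), $P_\m-[L_\m]$ is therefore a combination of classes $[L_\n]$ of the
same degree with $h(\n)>h(\m)$. So the $P_\m$ with $\m$ aperiodic form a basis of $R$,
and both transition matrices between $(P_\m)$ and $([L_\m])$ are unitriangular with
respect to $h$.

By (\ref{EQ-DER}), $e_i$ kills the determinant (\ref{EQ-DET}). The only factors of
$P_\m$ that it does not kill are those of the free $-$, and $e_i^2$ kills each of
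these. The Leibniz rule and Lemma~\ref{LEM-MATCH}\,(ii) give
\[
\eps_i(P_\m)=\eps_i(\m),\qquad D_iP_\m=P_{D_i\m}.
\]
By Lemma~\ref{LEM-MATCH}\,(ii) and (iii), the basis $(P_\m)$ is $i$-adapted.

Now $[L_\m]$ occurs in $P_\m$, and $P_\m$ occurs in $[L_\m]$. Applying
Lemma~\ref{LEM-OCC} to both bases, we get $\eps_i([L_\m])=\eps_i(P_\m)$. Write
$D_i[L_\m]=[L_\n]$. By the same lemma, $[L_\n]$ occurs in $P_{D_i\m}$, and $P_{D_i\m}$
occurs in $[L_\n]$. If $\n\ne D_i\m$, this gives $h(\n)>h(D_i\m)>h(\n)$, which is
absurd.
\cqfd

\subsection{}
The algorithm follows at once.

\begin{theorem}\label{TH-ALG}
Every aperiodic multisegment can be written $\m=F_{i_k}\cdots F_{i_1}\emptyset$, and
for any such expression
\[
\m^\sharp=F_{-i_k}\cdots F_{-i_1}\emptyset .
\]
One obtains $\m^\tau$ from $\m^\sharp$ by replacing each segment $[a,\ldots,b]$ with
its opposite $[-b,\ldots,-a]$.
\end{theorem}

\Proof
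If $\m\neq\emptyset$, then $e_i[L_\m]\ne0$ for some $i$. So $\eps_i(\m)>0$, and
$\m=F_i\n$ with $\n$ aperiodic. This gives the first claim by induction.

The automorphism $\sharp$ inverts $y_m$ and is compatible with
$\HH_{m-1}\subset\HH_m$, so $e_{-i}(u^\sharp)=(e_iu)^\sharp$. By
Proposition~\ref{PRO-BR},
\[
\eps_{-i}(\m^\sharp)=\eps_i(\m),\qquad D_{-i}(\m^\sharp)=(D_i\m)^\sharp .
\]
Thus $(F_i\m)^\sharp$ and $F_{-i}(\m^\sharp)$ have the same $\eps_{-i}$ and the same
$D_{-i}$. They are equal by Lemma~\ref{LEM-MATCH}\,(ii), which proves the second claim.

Finally, $\flat$ induces the ring automorphism of $R$ that replaces each segment by
its opposite, and this operation preserves $h$. By (\ref{EQ-TRI}), $\m$ is the unique
$\n$ maximizing $h$ among those for which $L_\m$ occurs in $z^\n$. Hence $\m^\flat$ is
the opposite of $\m$, and we conclude by $\m^\tau=(\m^\sharp)^\flat$.
\cqfd

For example, if $n=3$ and $\m=[0,1,2]=F_2F_1F_0\emptyset$, then
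$\m^\sharp=F_1F_2F_0\emptyset=[0,1]+[2]$ and $\m^\tau=[2,0]+[1]$.

\section{Hall-Ringel algebras and crystal graphs}

\subsection{}
We use the normalizations of \cite{LTV}. The Hall algebra $\Hc$ has a
$\Qb(v)$-basis $(u_\m)$ indexed by all multisegments. If $\m$ and $\n$ have degrees
$(c_j)$ and $(d_j)$, then
\[
u_\m u_\n=v^{\sum_jc_j(d_j+d_{j-1})}\sum_{\mathbf p}
g^{\mathbf p}_{\m,\n}(v^{-2})\,u_{\mathbf p}.
\]
Here the Hall polynomial $g^{\mathbf p}_{\m,\n}\in\Zb[q]$ counts the stable graded
subspaces of type $\n$ and cotype $\m$ in a pair $(V,x)$ of type $\mathbf p$ over
$\mathbf F_q$ \cite{Ri}. The PBW basis is $\pbw{\m}=v^{\dim O_\m}u_\m$. It is
orthogonal for Green's scalar product \cite{Gre}, and for $X=(V,x)$ of type $\m$,
\begin{equation}\label{EQ-NORM}
(\pbw{\m},\pbw{\m})=(1-v^2)^{|\m|}\left.\frac{|\End X|}{|\Aut X|}\right|_{q=v^{-2}}
=(1-v^2)^{|\m|}\prod_{\ell,j}\ \prod_{s=1}^{m_{(\ell;j]}}\frac1{1-v^{2s}}.
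\end{equation}
The second equality holds because $\End X$ modulo its radical is a product of matrix
algebras of sizes $m_{(\ell;j]}$.

Fix $i$. Let $f=f_i$ be left multiplication by $u_{(1;i]}$, and let $e'$ be its
adjoint. Put $[k]=(v^k-v^{-k})/(v-v^{-1})$ and $f^{(k)}=f^k/[k]!$. Kashiwara's operator
$\tilde f_i$ is defined by $f^{(k)}w\mapsto f^{(k+1)}w$ for $w\in\Ker e'$. We check in
4.3 that this makes sense.

\subsection{}
We need the matrix of $f$, found in \cite{LTV}, and Kashiwara's commutation relation.
We include proofs of both.

\begin{lemma}\label{LEM-F}
One has $e'f=v^{-2}fe'+1$, and
\begin{equation}\label{EQ-F}
f\pbw{\m}=\sum_{\ell\ge1,\ a_{\ell-1}\ne0}
v^{S_\ell}\,(1+v^2+\cdots+v^{2b_\ell})\,\pbw{\m_\ell^+}.
\end{equation}
\end{lemma}

\Proof
The stable subspaces of cotype $(1;i]$ are the $V^W$ with $W$ a hyperplane of $Q$. By
Lemma~\ref{LEM-SUB}, only the $\m^+_\ell$ occur in $f\pbw\m$. The Hall polynomial for
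$\m_\ell^+$ counts the hyperplanes containing $Q_{\ell-1}$ but not $Q_\ell$, these
subspaces having codimensions $B_\ell+1$ and $B_{\ell+1}$. So it equals
$g(q)=q^{B_\ell}+q^{B_\ell-1}+\cdots+q^{B_{\ell+1}}$.

Let $X$ and $Y$ have types $\m$ and $\m_\ell^+$, let $(d_j)=\deg\m$, and write $\hom$
for the dimension of a space of morphisms. The description of morphisms in 2.3 and
(\ref{EQ-RANK}) give
\begin{align*}
\hom(Y,Y)-\hom(Y,X)&=B_\ell+1,\\
\hom(Y,X)-\hom(X,X)&=(d_i-r_{i,\ell})-(d_{i-1}-r_{i-1,\ell-1})=d_i-d_{i-1}+A_\ell .
\end{align*}
Since $\dim O_\m=\sum d_j^2-\hom(X,X)$, we get
$\dim O_{\m^+_\ell}-\dim O_\m=d_i+d_{i-1}-A_\ell-B_\ell$. The coefficient of
$\pbw{\m^+_\ell}$ is therefore $v^{A_\ell+B_\ell}g(v^{-2})$, which proves (\ref{EQ-F}).

Write (\ref{EQ-F}) as $f=\sum\phi_\ell$, and let $\psi_\ell$ be the adjoint of
$\phi_\ell$. By (\ref{EQ-NORM}),
$\psi_\ell\pbw{\m_\ell^+}=v^{S_\ell}(1-v^{2a_{\ell-1}})\pbw\m$, where $v^\infty=0$.
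Passing from $\m$ to $\m^+_\ell$ changes only the multiplicities $a_{\ell-1}$ and
$b_\ell$. It lowers $S_k$ by $2$, $1$ or $0$ according as $k<\ell$, $k=\ell$ or
$k>\ell$. Hence $\psi_k\phi_\ell=v^{-2}\phi_\ell\psi_k$ for $k\ne\ell$, while
$\psi_\ell\phi_\ell-v^{-2}\phi_\ell\psi_\ell$ multiplies $\pbw\m$ by
\[
v^{2S_\ell}(v^{2b_\ell}-v^{2a_{\ell-1}})
=v^{2(A_\ell-B_{\ell+1})}-v^{2(A_{\ell-1}-B_\ell)}\qquad(A_0=\infty).
\]
The sum of these terms over $\ell\ge1$ telescopes to $1$.
\cqfd

\subsection{}
Let $\mathcal A\subset\Qb(v)$ be the ring of functions regular at $0$, and let $\Lc$ be
the $\mathcal A$-span of the PBW basis.

\begin{theorem}\label{TH-CRY}
Let $\m$ be any multisegment, and let $k_0\ge1$ be the least index at which $S_k$ is
minimal. Then $\tilde f_i\pbw\m\equiv\pbw{\m^+_{k_0}}\bmod v\Lc$. Thus the arrows of the
crystal graph of $\Hc$ are the $\m\stackrel{i}{\longrightarrow}F_i\m$.
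\end{theorem}

\Proof
By (\ref{EQ-NORM}), the classes $\overline\m$ of the $\pbw\m$ form an orthonormal basis
of the $\Qb$-space $\overline\Lc=\Lc/v\Lc$. A sum of nonzero rational squares is
nonzero, so $u\in\Lc$ if and only if $(u,u)\in\mathcal A$. For the same reason, a sum of
mutually orthogonal vectors lies in $\Lc$ only if each term does.

The form is anisotropic, so $\Hc=\Ker e'\oplus f\Hc$. By induction on the degree, $\Hc$
is the sum of the spaces $\Hc_k=f^{(k)}\Ker e'$. For $w\in\Ker e'$ and $k\ge1$,
Lemma~\ref{LEM-F} gives $e'f^{(k)}w=v^{1-k}f^{(k-1)}w$. It follows that the $\Hc_k$ are
mutually orthogonal, and that $\tilde f_i:\Hc_k\to\Hc_{k+1}$ is a bijection dividing the
form by $v^k[k+1]\in1+v\mathcal A$. Consequently $\tilde f_i$ preserves $\Lc$, and
$\overline\Lc$ is the orthogonal sum of the images $\overline\Lc_k$ of the
$\Lc\cap\Hc_k$.

Write $\pbw\m=\sum w_k$ with $w_k\in\Lc\cap\Hc_k$, and put
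$\eps=\eps_i(\m)=-\min S_\ell$. By (\ref{EQ-F}),
\begin{equation}\label{EQ-KEY}
\sum_kv^{\eps}[k+1]\,\tilde f_iw_k\ =\ v^\eps f\pbw\m\ \equiv
\sum_{S_\ell=-\eps,\ a_{\ell-1}\neq0}\pbw{\m_\ell^+}\quad\bmod v\Lc .
\end{equation}
Each term on the left thus lies in $\Lc$, so $w_k\in v^{k-\eps}\Lc$. Hence, for every $r$,
\[
\mathrm{span}\,\{\overline\m\mid\eps_i(\m)<r\}\ \subset\ \bigoplus_{k<r}\overline\Lc_k .
\]
In each degree the two sides have the same codimension. Indeed, $F_i^r$ is a bijection
from all multisegments onto those with $\eps_i\ge r$, and $f^r$ is a bijection from $\Hc$
onto $\bigoplus_{k\ge r}\Hc_k$, with the same shift of degree. So the inclusion is an
equality. Taking orthogonal complements, we find
\[
\overline\Lc_r=\mathrm{span}\,\{\overline\m\mid\eps_i(\m)=r\}.
\]

Now project (\ref{EQ-KEY}) onto $\overline\Lc_{\eps+1}$. Since $w_\eps\equiv\pbw\m$, the
left side gives $\tilde f_i\overline\m$. On the right, $\m^+_{k_0}=F_i\m$ has
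$\eps_i=\eps+1$. Any other term has $\ell>k_0$, so $S_{k_0}(\m_\ell^+)=-\eps-2$ and
$\eps_i(\m^+_\ell)\ge\eps+2$. Only the term $\ell=k_0$ survives.
\cqfd

\noindent{\bf Remarks 1}\quad
The congruence also holds for the $\Zb[v]$-span of the PBW basis, which is the lattice
used in \cite{LTV}. It suffices to see that $\tilde f_i$ preserves the
$\Zb[v,v^{-1}]$-span $\Hc_\Zb$. By 4.2, $\Hc_\Zb$ is stable under $e'$, and under $f^{(k)}$,
which is multiplication by $\pbw{k(1;i]}$. If $u=\sum_{k\le N}f^{(k)}w_k\in\Hc_\Zb$ with
$e'w_k=0$, then $w_N=v^{\binom N2}e'^Nu\in\Hc_\Zb$. By descending induction all the $w_k$
lie in $\Hc_\Zb$, and so does $\tilde f_iu$.

\smallskip\noindent{\bf 2}\quad
The $u_{(1;i]}$ generate a copy of $U_v^-(\mathfrak g)$, where $\mathfrak g$ is
$\widehat{\mathfrak{sl}}_n$ or $\mathfrak{sl}_\infty$ \cite{Ri,Gre}. Its crystal graph is
the component of $\emptyset$ in that of $\Hc$. By Lemma~\ref{LEM-MATCH}\,(iii) and
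Theorems~\ref{TH-ALG} and \ref{TH-CRY}, the vertices of this component are the aperiodic
multisegments, and $\sharp$ is its symmetry $i\leftrightarrow-i$. This is the form in which
Theorem~\ref{TH-ALG} is stated in \cite{LTV}.

\section{Commuting operators and Zelevinsky's involution}

\subsection{}
We work over $\Cb$. For $x\in E_V$, let $Z(x)$ be the space of endomorphisms of degree $+1$
commuting with $x$. Put
\[
\Lambda_V=\{(x,y)\mid x\in E_V\mbox{ nilpotent},\ y\in Z(x)\},\qquad
C_\m=\{(x,y)\in\Lambda_V\mid x\in O_\m\}.
\]
Under the trace pairing, $Z(x)$ is the annihilator of the tangent space to the orbit of $x$.
So $C_\m$ is a homogeneous vector bundle over $O_\m$, irreducible of dimension $\dim E_V$.
The closures $\overline{C_\m}$ are therefore the irreducible components of $\Lambda_V$.

For $p=(x,y)\in\Lambda_V$, let $D_ip$ be the restriction of $p$ to the graded subspace
obtained by replacing $V_i$ with $xV_{i+1}+yV_{i-1}$. This subspace contains $xV$ and $yV$.
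We consider $D_ip$ up to isomorphism.

\begin{lemma}\label{LEM-GEN}
{\rm(i)} One has $D_ip\in C_{D_i\m}$ for all $p$ in a nonempty invariant open subset $C^i_\m$
of $C_\m$.

\noindent{\rm(ii)} If $U\subset C_\m$ and $U'\subset C_{D_i\m}$ are nonempty invariant open
subsets, there exists $p\in U$ with $D_ip\in U'$.
\end{lemma}

\Proof
(i) Fix $x\in O_\m$. The pair $D_ip$ acts on $V^W$, where $W\subset Q$ is spanned by the images
under $y$ of the heads of degree $i-1$. The head of a chain of length $k$ is sent into $Q_k$.
Hence, for $k\ge\ell$,
\[
\codim(W+Q_{\ell-1})\ \ge\ \codim(W+Q_{k-1})\ \ge\ B_k-A_k .
\]
By Lemma~\ref{LEM-MATCH}\,(i), $\codim(W+Q_{\ell-1})$ is at least the number of free $-$ of
length $\ge\ell$. Equality holds for all $\ell$ when $y$ sends the head of each matched $+$ to
the head of its partner and kills the other heads. Such a $y$ exists in $Z(x)$ because the
partner is not longer. By semicontinuity, equality holds on a nonempty invariant open subset of
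$C_\m$, and Lemma~\ref{LEM-SUB} gives (i).

(ii) Shrink $U$ so that it lies in $C_\m^i$ and misses the other components. It is then open in
$\Lambda_V$. Fix a graded decomposition $V=V'\oplus V''$, with $V''\subset V_i$ and $V'$ of
dimension $\deg D_i\m$, and set
\[
X=\{p\in\Lambda_V\mid xV_{i+1}+yV_{i-1}=V_i'\},\qquad
X'=\{p'\in\Lambda_{V'}\mid x'V_{i+1}+y'V_{i-1}=V_i'\}.
\]
The set $X'$ is open in $\Lambda_{V'}$. Extending $p'\in X'$ to a point of $X$ amounts to choosing
a linear map from $V''$ to the kernel of the surjection
\[
V_{i-1}\oplus V_{i+1}\longrightarrow V'_i,\qquad(a,b)\longmapsto y'a-x'b .
\]
So the restriction $X\to X'$ is a vector bundle (as in \cite{Lu}, Section~12), and in particular an
open map. By invariance, $U$ meets $X$. The image of $U\cap X$ is then a nonempty open subset of the
irreducible variety $C_{D_i\m}$, so it meets $U'$.
\cqfd

\subsection{}
Grade $V^*$ by $(V^*)_j=(V_j)^*$, so that ${}^ty\in E_{V^*}$ for $y\in Z(x)$.

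\begin{theorem}\label{TH-GEO}
Let $\m$ be aperiodic and $x\in O_\m$. Then every $y\in Z(x)$ is nilpotent, and the $y$ such that
${}^ty\in O_{\m^\tau}$ form a dense open subset of $Z(x)$. In particular, exactly one $G_V$-orbit
meets $Z(x)$ in a dense open subset, and it depends only on $\m$.
\end{theorem}

\Proof
Let $\sigma(x,y)$ be the pair $(y,x)$, acting on $V$ with the grading negated. We prove by induction
on $|\m|$ that
\begin{equation}\label{EQ-SWAP}
\sigma\,\overline{C_\m}=\overline{C_{\m^\sharp}}.
\end{equation}
This is trivial for $\m=\emptyset$. Otherwise, by Theorem~\ref{TH-ALG}, we can choose $i$ with
$k=\eps_i(\m)>0$. Put $\n=D_i\m$, which is aperiodic.

For $p\in C^i_\m$, the second member of $D_ip\in C_\n$ is nilpotent by induction. It is the restriction
of $y$ to a subspace containing $yV$, so $y$ is nilpotent. By density this holds on all of
$\overline{C_\m}$. For reasons of dimension, $\sigma\overline{C_\m}$ is then a component
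$\overline{C_{\m'}}$.

Apply Lemma~\ref{LEM-GEN}\,(ii) to $U=C_\m\cap\sigma C^{-i}_{\m'}$ and
$U'=C_\n\cap\sigma C_{\n^\sharp}$. For the resulting $p$, the pair $D_{-i}(\sigma p)=\sigma(D_ip)$ lies
both in $C_{D_{-i}\m'}$ and in $C_{\n^\sharp}$. So $D_{-i}\m'=\n^\sharp$, and comparing degrees gives
$\eps_{-i}(\m')=k$. By Lemma~\ref{LEM-MATCH}\,(ii) and Theorem~\ref{TH-ALG},
$\m'=F_{-i}^k\n^\sharp=\m^\sharp$. This proves (\ref{EQ-SWAP}).

The nonempty invariant open subset $C_\m\cap\sigma C_{\m^\sharp}$ of $C_\m$ meets each fibre $Z(x)$ in a
dense open subset. Restoring the grading and transposing $y$ replaces each segment of its type by the
opposite one, and so turns $\m^\sharp$ into $\m^\tau$. The orbit is unique because two dense open subsets
of $Z(x)$ intersect.
\cqfd

\section{Appendix}

We show that the labelling (\ref{EQ-TRI}) needs no geometry either, by deducing it from Kato's theorem and
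a count. The monomials used below come from the study of composition algebras \cite{Ri,DDX}.

The degree of a simple module is read from its central character. Grojnowski \cite{Gro} proved by purely
algebraic means that the number of simple modules of degree $d$ is $\dim U^-(\mathfrak g)_d$ (see also
\cite{Ar}). This is the number of aperiodic multisegments of degree $d$, by the PBW theorem. Indeed, the
degrees of the segments are the positive real roots, once each, and for $n<\infty$ the imaginary roots
$\ell\delta$, $n$ times each. Removing the periodic sums $\sum_j(\ell;j]$ lowers the latter multiplicity to
$n-1$, which is the multiplicity of $\ell\delta$ in $\mathfrak g$.

Write $\n\le\m$ if the degrees agree and $r_{j,p}(\n)\le r_{j,p}(\m)$ for all $j,p$. By (\ref{EQ-RANK}),
$\n<\m$ implies $h(\n)<h(\m)$. For each aperiodic $\m$ we construct a linear form $\lambda_\m$ on $R$, with
values in $\Nb$ on modules, such that
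\begin{equation}\label{EQ-LAM}
\lambda_\m(z^\m)=1,\qquad\lambda_\m(z^\n)=0\ \mbox{ unless }\ \n\le\m .
\end{equation}
This suffices. There is then exactly one composition factor $L_\m$ of $z^\m$ on which $\lambda_\m$ is
nonzero. It has multiplicity one, and it occurs in $z^\n$ only if $\n\le\m$. The $L_\m$ are thus pairwise
non-isomorphic, so by the count they are all the simple modules, and (\ref{EQ-TRI}) follows.

Let $\lambda_\emptyset$ be the projection onto degree $0$. If $\m\ne\emptyset$, aperiodicity provides $i$
such that some longest segment of $\m$ ends at $i$ and no longest segment ends at $i-1$. Let $\ell\ge1$ be
minimal with $A_\ell=0$, so that $k=B_\ell>0$. Define $\m'$ by shortening the $k$ segments of length
$\ge\ell$ that end at $i$. It is aperiodic, because none of its segments of length $\ge\ell$ ends at $i$, and
$(\ell-1;i-1]$ is either empty or already present in $\m$. Put $\lambda_\m=\lambda_{\m'}\circ e_i^k/k!$. By
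Kato's theorem, $e_i^k/k!$ sends the class of a module to the class of a module, so $\lambda_\m$ takes values
in $\Nb$ on modules.

By (\ref{EQ-DER}), $e_i^kz^\n/k!=\sum z^{\n'}$, summed over the ways of shortening $k$ segments of $\n$ ending
at $i$. For $\n=\m$, every choice other than the one above gives $h(\n')>h(\m')$, so $\lambda_\m(z^\m)=1$. For
any $\n$ we have $r_{j,p}(\n)=r_{j,p}(\n')$ when $j\ne i$, and
\[
r_{i,p}(\n)\ \le\ \min\{\,r_{i,p}(\n')+k,\ r_{i-1,p-1}(\n')\,\}\qquad(p\ge1).
\]
Equality holds for the pair $(\m,\m')$: the first bound is attained if $p<\ell$, and the second if $p\ge\ell$,
since then $A_p=0$. Hence $\n'\le\m'$ implies $\n\le\m$, and (\ref{EQ-LAM}) follows by induction.

\end{document}
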